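\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cJ}{\mathcal{J}}
\begin{document}

\title{Parity and the Exact Relation between Left and Right-Handed Quark Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the minimal Left-Right symmetric theory with generalized parity, the right-handed quark mixing matrix $V_R$ is known as a series in a small parameter $s_at_{2\beta}$. We derive one formula for all nine differences $|(V_R)_{ij}|^2-|(V_L)_{ij}|^2$. It holds to all orders, for arbitrary non-degenerate masses and on every solution of the parity equations. Besides the masses it contains two invariants. One is an overall amplitude. The other equals $\pm m_cm_t$ within half a percent for realistic input, so that a single right-handed modulus and a sign determine all the others. We bound the amplitude without any expansion. For our reference input, the left and right values of $|V_{ud}|^2$ then agree within a percent, and those of $|V_{tb}|^2$ within $1.2\times10^{-8}$. We also find exact sum rules for the phases. Finally, we prove that no modulus of $V_R$ can be expressed by radicals in terms of the quark masses, the CKM matrix and $s_at_{2\beta}$.
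\end{abstract}

\maketitle

\section{Introduction}

In the Left-Right (LR) symmetric theory~\cite{lr}, the handedness of weak interactions is a property of the vacuum. The theory has a right-handed (RH) charged current with its own mixing matrix $V_R$. This matrix enters the production of the $W_R$ boson, neutrinoless double beta decay and meson mixing.

How $V_R$ is related to the left-handed (LH) CKM matrix $V_L$ depends on the symmetry that exchanges the two sectors. For charge conjugation the mass matrices are symmetric, and the two sets of mixing angles coincide. For generalized parity $\mathcal P$ the Yukawa couplings are hermitian, but the phase of the bi-doublet vev makes the mass matrices non-hermitian. One then has to solve a coupled nonlinear system for the up and down sectors.

The problem has a long history. It was studied numerically in Ref.~\cite{Kiers}, analytically for a hermitian up quark mass matrix in Ref.~\cite{Zhang}, and over the whole parameter space in Ref.~\cite{Maiezza}. Senjanovi\'c and Tello~\cite{ST1,ST2} wrote down the exact equations and solved them as a series, with the dominant terms carried to third order. They also proved that the LH and RH angles are equal for two generations. For three generations, their evidence for near equality consists of the series and of numerical solutions.

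Tello has recently applied the same method to Dirac neutrinos~\cite{T1,T2}. There the charged lepton mass matrix is hermitian to very high accuracy, and the coupled system reduces to a single matrix equation. For this reduced equation he showed that the differences of squared moduli form a matrix of rank at most one, proportional to a CP-odd invariant, and he related that invariant to the sum of the LH and RH Jarlskog invariants~\cite[Sec.~V]{T3}. This is the work closest to ours. Its reduction is not accurate enough for quarks, where we shall see that the rank-one relation fails by about $8\%$ even for arbitrarily small $s_at_{2\beta}$.

Here we treat the full coupled system, with no expansion in $s_at_{2\beta}$ and no limit in the masses. Section~\ref{main} contains the exact formula for the moduli of $V_R$, the sum rules for its phases, and the statement that the series cannot be summed by radicals. In section~\ref{pheno} we turn the formula into bounds and correlations which hold on every solution. Section~\ref{summary} gives a summary and lists what remains open. The formula is derived in Appendix~\ref{traces}, the bounds in Appendix~\ref{bounds}, and the result on radicals in Appendix~\ref{galois}.

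\section{Right handed quark mixing to all orders}
\label{main}

We use the conventions of Ref.~\cite{ST2}. With $\langle\Phi\rangle=v\,{\rm diag}(c_\beta,-s_\beta e^{-ia})$ and $\beta<\pi/4$, the quark mass matrices are
\begin{equation}
M_u=-v\,(c_\beta Y_1+e^{ia}s_\beta Y_2),\qquad M_d=v\,(e^{-ia}s_\beta Y_1+c_\beta Y_2).
\end{equation}
Parity makes $Y_{1,2}$ hermitian. Equivalently,
\begin{equation}\label{parity}
M_u^\dagger=\zeta M_u+i\epsilon M_d,\qquad M_d^\dagger=\zeta^*M_d-i\epsilon M_u ,
\end{equation}
where
\begin{equation}
\epsilon\equiv s_at_{2\beta},\qquad \zeta\equiv1+i\epsilon\,t_\beta e^{-ia}=\sqrt{1+\epsilon^2}\,e^{i\chi}.
\end{equation}
As usual $M_u=U_Lm_uU_R^\dagger$, $M_d=D_Lm_dD_R^\dagger$ and $V_{L,R}=U_{L,R}^\dagger D_{L,R}$. The masses in each sector are positive and distinct. By a \emph{solution} we mean any pair of hermitian Yukawa matrices which reproduces given masses and a given $V_L$. It need not be connected to $\epsilon=0$.

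Our main result concerns the differences
\begin{equation}
\Delta_{ij}\equiv|(V_R)_{ij}|^2-|(V_L)_{ij}|^2 .
\end{equation}
For three generations, every solution satisfies
\begin{equation}\label{master}
\boxed{\;\Delta_{ij}=\epsilon\,\cJ\,
\frac{m_{u_i}^2+m_{d_j}^2+E}
{\prod_{k\neq i}(m_{u_i}^2-m_{u_k}^2)\,\prod_{l\neq j}(m_{d_j}^2-m_{d_l}^2)}\;}
\end{equation}
with the two real invariants
\begin{align}
\cJ&=\det\big(i[M_u,M_d]\big)=-v^6c_{2\beta}^3\det\big(i[Y_1,Y_2]\big),\label{Jdef}\\
E&=\tfrac12\big(|\tr M_u|^2+|\tr M_d|^2-\Sigma\big).\label{Edef}
\end{align}
Here $\Sigma$ is the sum of the six squared masses, and the traces are taken in a basis with hermitian Yukawas. The derivation is in Appendix~\ref{traces}. Nothing in it is specific to quarks, so \eqref{master} applies as well to the charged lepton and neutrino Dirac mass matrices.

The range of $\epsilon$ is also bounded exactly. In Appendix~\ref{bounds} we show that, for any mixing,
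\begin{equation}\label{range}
|\epsilon|\le\frac{2m_bm_t}{m_t^2-m_b^2}.
\end{equation}
This limit was obtained for vanishing mixing in Ref.~\cite{ST2}, and approximately in Ref.~\cite{Maiezza}.

All these are tree-level statements at the scale where parity holds. As in Ref.~\cite{ST2}, we do not include the running below that scale.

\subsection{Sum rules}

Equation \eqref{master} has a simple origin. From \eqref{parity},
\begin{equation}
[M_u,M_u^\dagger]=[M_d,M_d^\dagger]=i\epsilon\,[M_u,M_d],
\end{equation}
and therefore
\begin{equation}\label{Q}
M_uM_u^\dagger-M_dM_d^\dagger=M_u^\dagger M_u-M_d^\dagger M_d\equiv Q .
\end{equation}
Each mass matrix violates parity, but the violation cancels in $Q$. It follows that, for any number of generations, the two matrices
\begin{equation}\label{iso}
m_u^2-V_Lm_d^2V_L^\dagger\qquad\text{and}\qquad m_u^2-V_Rm_d^2V_R^\dagger
\end{equation}
have the same eigenvalues. The traces of their squares and cubes give
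\begin{equation}\label{sumrules}
\sum_{ij}m_{u_i}^2m_{d_j}^2\,\Delta_{ij}=0,\qquad
\sum_{ij}m_{u_i}^2m_{d_j}^2\,(m_{u_i}^2-m_{d_j}^2)\,\Delta_{ij}=0 .
\end{equation}
These relations contain neither $a$ nor $\beta$, and they involve no choice of signs. For two generations the first one is the equality $\theta_R=\theta_L$ of Ref.~\cite{ST1}. For three generations they remove two of the four independent $\Delta_{ij}$, and \eqref{master} identifies the remaining two.

\subsection{RH angles and KM phase}

In the standard parametrization the moduli determine the angles and the cosine of the KM phase,
\begin{gather}
s_{13}=|V_{ub}|,\qquad s_{12}c_{13}=|V_{us}|,\qquad s_{23}c_{13}=|V_{cb}|,\nonumber\\
2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta=s_{12}^2s_{23}^2+c_{12}^2c_{23}^2s_{13}^2-|V_{td}|^2 .\label{angles}
\end{gather}
Thus \eqref{master} gives $\theta^R_{ij}$ and $\cos\delta_R$ exactly in terms of $\epsilon\cJ$ and $E$.

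It also settles when the LH and RH angles are equal. The numerators of $\Delta_{us}$ and $\Delta_{ub}$ cannot vanish together, so equality requires $\epsilon\cJ=0$. By Jarlskog's criterion~\cite{Jarlskog}, $\cJ=0$ means that $Y_1$ and $Y_2$ can be made real simultaneously. Hence the angles coincide if and only if $\epsilon=0$ or the Yukawa couplings conserve CP. For the reduced equation this was found in Ref.~\cite{T3}.

\subsection{The series and the hermitian limit}

At $\epsilon=0$ the mass matrices are hermitian, with eigenvalues $\hat m_q=\pm m_q$. Define
\begin{equation}
\Pi(x)=(x_1-x_2)(x_2-x_3)(x_3-x_1),\qquad e_2(x)=x_1x_2+x_2x_3+x_3x_1 .
\end{equation}
For a matrix, $\Pi$ and $e_2$ are evaluated on its eigenvalues. Near $\epsilon=0$, Appendix~\ref{traces} gives
\begin{equation}\label{small}
\cJ=(J_L+J_R)\,\Pi(\hat m_u)\,\Pi(\hat m_d)+O(\epsilon^2),\qquad
E=e_2(\hat m_u)+e_2(\hat m_d)+O(\epsilon^2),
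\end{equation}
where $J_{L,R}$ are the Jarlskog invariants of $V_{L,R}$. The first order $V_R$ of Refs.~\cite{ST1,ST2} is therefore enough to obtain all the moduli through second order.

As a check, set $J_R=J_L$ and take all signs positive. Then
\begin{equation}
\Delta_{us}=-2\epsilon J_L\,(m_t-m_c)(m_b-m_d)
\left[\frac{1}{(m_s+m_d)(m_b+m_s)}+\frac{1}{(m_c+m_u)(m_t+m_u)}\right]+O(\epsilon^2).
\end{equation}
The two terms are exactly those produced by the two mass-dependent terms in the first order formula of Refs.~\cite{ST1,ST2}.\footnote{With the same signs one finds $\theta^R_{13}-\theta^L_{13}\simeq+\epsilon\,(m_tm_s/m_b^2)\,s_{12}s_{23}\sin\delta_L$. This agrees with Ref.~\cite{ST1}. The opposite sign in the arXiv text of Ref.~\cite{ST2} is incompatible with \eqref{sumrules}.}

The reduced equation corresponds to scaling all $m_{d_j}$ and $\epsilon$ to zero at the same rate. The numerator in \eqref{master} then tends to $\prod_{k\ne i}(\hat m_{u_i}+\hat m_{u_k})$, which does not depend on $j$. One recovers the rank-one formula of Ref.~\cite{T3}, with the charged leptons in the role of the up quarks. Away from this limit $\Delta_{ij}$ has rank two whenever $\epsilon\cJ\neq0$. In $\Delta_{ub}$ and $\Delta_{cb}$ the additional term has relative size $m_b^2/(m_cm_t)\simeq8\%$.

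\subsection{RH external phases}

The phases obey two exact sum rules, which are linear in $V_R$. With $W_{ij}\equiv\zeta\,(V_R)_{ij}(V_L)^*_{ij}$, Appendix~\ref{traces} gives, for any number of generations,
\begin{align}
\sum_{ij}m_{u_i}m_{d_j}\,{\rm Im}\,W_{ij}&=-\frac\epsilon2\,\Sigma ,\label{phase1}\\
\sum_{ij}m_{u_i}m_{d_j}(m_{u_i}^2-m_{d_j}^2)\,{\rm Im}\,W_{ij}&=-\frac\epsilon2\,\big(\tr m_u^4-\tr m_d^4\big).\label{phase2}
\end{align}
The second sum is dominated by the $tb$ term, so it fixes the largest external phase, $\omega_3=\arg(V_R)_{tb}$:
\begin{equation}\label{w3}
\sqrt{1+\epsilon^2}\;|(V_R)_{tb}(V_L)_{tb}|\,\sin(\omega_3+\chi)=-\frac\epsilon2\,\frac{m_t^2+m_b^2}{m_tm_b}+R .
\end{equation}
For the input of section~\ref{pheno}, $|R|<3.5\times10^{-5}$ on every solution. In Ref.~\cite{ST2} an arcsine law for $\omega_3$ was inferred from the first three orders. Equation \eqref{w3} proves it, restores the overall phase $\chi$ and bounds the error.

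\subsection{Higher orders: no formula in radicals}

One would like to go further and eliminate $\cJ$ from \eqref{master}. Since the parity equations are algebraic, the natural aim is a formula in radicals, such as the one which exists for vanishing mixing~\cite{ST2}. For three generations there is none. In Appendix~\ref{galois} we prove the following.

\emph{For each choice of the signs $\hat m_q=\pm m_q$ and each $i,j$, the function $|(V_R)_{ij}|$ defined by the series cannot be obtained from the quark masses, the entries of $V_L$ and $\epsilon$ by finitely many arithmetic operations and extractions of roots.}

The obstruction is a sextic equation with Galois group $S_6$. It is present already in the reduced equation, so the same conclusion holds for the amplitude of Ref.~\cite{T3}. The statement concerns formulas for general masses and mixing. It does not exclude special cases or representations by transcendental functions.

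\section{Phenomenological applications}
\label{pheno}

We use the reference values
\begin{gather}
(m_u,m_c,m_t)=(0.00123,\ 0.620,\ 168.3)\ {\rm GeV},\nonumber\\
(m_d,m_s,m_b)=(0.00267,\ 0.0532,\ 2.84)\ {\rm GeV},\label{input}\\
s_{12}=0.225,\qquad s_{23}=0.0418,\qquad s_{13}=0.00373,\nonumber
\end{gather}
and leave $\delta_L$ arbitrary. The masses are close to the running masses at $M_Z$~\cite{HZ}. The chain of inequalities in Appendix~\ref{bounds} can be repeated for other hierarchical input. For \eqref{input} it gives, on every solution,
\begin{equation}\label{EJ}
|\epsilon|<0.0338,\qquad |\cJ|<0.646\ {\rm GeV}^6,\qquad 103.9\ {\rm GeV}^2<|E|<104.8\ {\rm GeV}^2 .
\end{equation}
Thus $E=\sigma\,m_cm_t$ within $0.5\%$, with $\sigma=\pm1$. At small $\epsilon$, $\sigma$ is the sign of $\hat m_c\hat m_t$.

The bound on $\cJ$ is close to the best possible. By \eqref{small}, the value $0.55\ {\rm GeV}^6$ is reached as $\epsilon\to0$ for $\sin\delta_L=1$ and suitable signs.

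\subsection{The $W_R$ boson and neutrinoless double beta decay}

Inserting \eqref{EJ} in \eqref{master} we obtain, entry by entry,
\begin{equation}\label{table}
|\Delta_{ij}|\le\frac{|\epsilon|}{0.0338}
\begin{pmatrix}
9.3\times10^{-3}&9.3\times10^{-3}&3.5\times10^{-6}\\
9.3\times10^{-3}&9.3\times10^{-3}&3.5\times10^{-6}\\
3.4\times10^{-5}&3.4\times10^{-5}&1.2\times10^{-8}
\end{pmatrix}.
\end{equation}
The production of $W_R$ from valence quarks and the RH amplitude of neutrinoless double beta decay are controlled by $|(V_R)_{ud}|^2$. Since $|(V_L)_{ud}|^2=0.949$, the two couplings differ by less than a percent. This is the conclusion of Ref.~\cite{ST2}, now established independently of the convergence of the series and for all solutions. The decay $W_R\to t\bar b$ is protected far more strongly, at the level of $10^{-8}$.

\subsection{Correlations for $K$ and $B$ physics}

The amplitude $\epsilon\cJ$ cancels in ratios of the $\Delta_{ij}$, and $E$ is almost fixed. From \eqref{master} and \eqref{EJ},
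\begin{align}
\Delta_{ub}&\simeq-\frac{m_s^2-m_d^2}{m_b^2}\left(1+\sigma\frac{m_b^2}{m_cm_t}\right)\Delta_{us},\nonumber\\
\Delta_{cb}&\simeq-\Delta_{ub},\qquad\qquad
\Delta_{td}\simeq-\sigma\,\frac{m_c}{m_t}\,\Delta_{us}.\label{line}
\end{align}
Each of these holds with a relative error below $1\%$ on every solution and for every allowed $\epsilon$. To this accuracy the squared moduli of $V_R$ lie on one of two straight lines through the CKM point. Once $|(V_R)_{us}|$ and $\sigma$ are given, \eqref{angles} yields all three RH angles and $\cos\delta_R$, with no reference to $a$ or $\beta$.

In particular, a shift of the RH Cabibbo angle always comes with a definite shift of $|(V_R)_{td}|$. The two cannot be varied independently in a joint analysis of $K$ and $B_d$ mixing. The coupling $|(V_R)_{ts}|^2$, relevant for $B_s$ mixing, stays within about $2\%$ of its LH value.

\section{Summary and outlook}
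\label{summary}

Parity leaves the matrix $M_uM_u^\dagger-M_dM_d^\dagger$ unchanged even after it is spontaneously broken. Starting from this observation we obtained the moduli of $V_R$ in the exact form \eqref{master}. It contains as limits the first order result of Senjanovi\'c and Tello and the rank-one relation of Tello, and its sum rules generalize the two-generation equality of the mixing angles. For realistic quarks it leaves one free amplitude, which we bounded on all solutions. This proves the near equality of LH and RH couplings and gives correlations among them at the percent level. We also determined the phase $\omega_3$ with a rigorous error, and showed that the moduli are not expressible by radicals.

We have not obtained all of $V_R$ in closed form. The dependence of $\cJ$ on $\epsilon$ beyond \eqref{small}, the sign of $\sin\delta_R$ and the other four external phases still require the series or a numerical solution. The running below the LR scale will also have to be included before the smallest entries of \eqref{table} are applied at low energies.

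\appendix

\section{The exact formula}
\label{traces}

\paragraph*{Normal form.}
Write $\epsilon=2\kappa/(1-\kappa^2)$ with $|\kappa|<1$, so that $|\zeta|=(1+\kappa^2)/(1-\kappa^2)$. Let $\tilde M_u=e^{i\chi/2}M_u$ and $\tilde M_d=e^{-i\chi/2}M_d$. Equation \eqref{parity} becomes
\[
\tilde M_u^\dagger=|\zeta|\tilde M_u+i\epsilon\tilde M_d,\qquad
\tilde M_d^\dagger=|\zeta|\tilde M_d-i\epsilon\tilde M_u .
\]
Since $|\zeta|-\kappa\epsilon=1$ and $\epsilon-\kappa|\zeta|=\kappa$, the matrices
\begin{equation}\label{AB}
A=\frac{\tilde M_u+i\kappa\tilde M_d}{1-\kappa^2},\qquad B=\frac{\tilde M_d-i\kappa\tilde M_u}{1-\kappa^2}
\end{equation}
are hermitian. In terms of them,
\begin{equation}
\tilde M_u=A-i\kappa B,\qquad \tilde M_d=B+i\kappa A .
\end{equation}
Put $K=i[A,B]$, $H_q^L=M_qM_q^\dagger$ and $H_q^R=M_q^\dagger M_q$. With the upper sign for $L$,
\begin{equation}\label{H}
H_u^{L,R}=A^2+\kappa^2B^2\pm\kappa K,\qquad H_d^{L,R}=B^2+\kappa^2A^2\pm\kappa K .
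\end{equation}
We also have $Q=(1-\kappa^2)(A^2-B^2)$, $\Sigma=(1+\kappa^2)\tr(A^2+B^2)$ and
\begin{equation}\label{JE}
\epsilon\cJ=2\kappa(1-\kappa^2)^2\det K,\qquad \cJ=(1-\kappa^2)^3\det K,\qquad E=(1+\kappa^2)\,[e_2(A)+e_2(B)] .
\end{equation}
Note that $\tr A^nK=\tr B^nK=0$ for all $n\ge0$.

\paragraph*{Two trace identities.}
Take $A$ diagonal, with eigenvalues $A_i$. Then $K_{ij}=i(A_i-A_j)B_{ij}$, and
\begin{equation}\label{detK}
\det K=2\tau\,\Pi(A),\qquad \tau\equiv{\rm Im}\,(B_{12}B_{23}B_{31}).
\end{equation}
One has ${\rm Im}\,[(B^2)_{21}B_{12}]=\tau$, and the same for cyclic permutations of the indices. Hence, for any real symmetric $f_{ij}$,
\begin{equation}
\sum_{ij}f_{ij}\,(B^2)_{ij}K_{ji}=-2\tau\sum_{\rm cyc}f_{12}\,(A_1-A_2).
\end{equation}
We apply this to $f_{ij}=A_i^2+A_j^2$ and to $f_{ij}=-(A_i^2-A_j^2)^2$, using the polynomial identities
\begin{align*}
\sum_{\rm cyc}(A_1^2+A_2^2)(A_1-A_2)&=\Pi(A),\\
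\sum_{\rm cyc}(A_1+A_2)^2(A_1-A_2)^3&=\Pi(A)\,[\tr A^2+3e_2(A)] .
\end{align*}
The result is
\begin{align}
\tr\big(\{A^2,B^2\}K\big)&=-\det K,\label{id1}\\
\tr\big([A^2,B^2][A^2,K]\big)&=\det K\,[\tr A^2+3e_2(A)] .\label{id2}
\end{align}
Under $A\leftrightarrow B$ both $K$ and $\det K$ change sign. Therefore \eqref{id2} also gives
\begin{equation}\label{id3}
\tr\big([A^2,B^2][B^2,K]\big)=-\det K\,[\tr B^2+3e_2(B)] .
\end{equation}

\paragraph*{Moments.}
In either sector let
\[
T_{pq}=\tr H_u^pH_d^q=\sum_{ij}m_{u_i}^{2p}m_{d_j}^{2q}|V_{ij}|^2 ,
\]
and let $\Delta$ in front of a quantity denote its RH value minus its LH value. We know that $\Delta T_{p0}=\Delta T_{0q}=0$. By \eqref{sumrules}, $\Delta T_{11}=0$ and $\Delta T_{21}=\Delta T_{12}$.

Now $\tr Q^2H_d=T_{21}-2T_{12}+T_{03}$, while $\Delta Q=0$ and $\Delta H_d=-2\kappa K$. With \eqref{id1} this gives
\begin{equation}\label{T21}
\Delta T_{21}=\Delta T_{12}=2\kappa\tr Q^2K=2\kappa(1-\kappa^2)^2\det K=\epsilon\cJ .
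\end{equation}
The Cayley-Hamilton theorem then yields $\Delta T_{31}=\epsilon\cJ\tr m_u^2$ and $\Delta T_{13}=\epsilon\cJ\tr m_d^2$.

Next, from \eqref{H},
\[
[H_u,H_d]^{L,R}=(1-\kappa^2)\big\{(1+\kappa^2)[A^2,B^2]\pm\kappa\,[A^2-B^2,K]\big\}.
\]
Only the cross term in the square differs between the two sectors. By \eqref{id2} and \eqref{id3},
\begin{equation}
\Delta\tr[H_u,H_d]^2=-2\epsilon\cJ\,(\Sigma+3E).
\end{equation}
On the other hand,
\[
\tr Q^4=T_{40}+T_{04}-4T_{31}-4T_{13}+6T_{22}+\tr[H_u,H_d]^2
\]
is the same in both sectors. Hence $6\,\Delta T_{22}=4\epsilon\cJ\Sigma+2\epsilon\cJ(\Sigma+3E)$, that is
\begin{equation}\label{T22}
\Delta T_{22}=\epsilon\cJ\,(\Sigma+E).
\end{equation}

Finally, $|V_{ij}|^2$ multiplied by the denominator of \eqref{master} equals
\[
\tr\Big[\prod_{k\ne i}(H_u-m_{u_k}^2)\prod_{l\ne j}(H_d-m_{d_l}^2)\Big].
\]
The RH minus LH value of this trace is
\[
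\Delta T_{22}-(\tr m_u^2-m_{u_i}^2)\,\Delta T_{12}-(\tr m_d^2-m_{d_j}^2)\,\Delta T_{21}
=\epsilon\cJ\,(m_{u_i}^2+m_{d_j}^2+E),
\]
which proves \eqref{master}.

\paragraph*{Small $\epsilon$.}
The matrix $K$ has zero diagonal in the eigenbasis of $A$, and also in that of $B$. By \eqref{H}, the eigenvalues of $A$ and $B$ are then $\hat m_u+O(\kappa^2)$ and $\hat m_d+O(\kappa^2)$. Let $J_0$ be the Jarlskog invariant of the pair $(A,B)$, so that $\det K=2J_0\,\Pi(A)\Pi(B)$~\cite{Jarlskog}. At fixed $A$ and $B$, the two sectors are exchanged by $\kappa\to-\kappa$. Thus $J_L+J_R=2J_0+O(\kappa^2)$, and \eqref{small} follows from \eqref{JE}.

\paragraph*{Phases.}
From the normal form, $\zeta M_uM_d^\dagger=|\zeta|\,[AB-\kappa^2BA-i\kappa(A^2+B^2)]$. Therefore
\begin{equation}
\frac{1}{2i}\big(\zeta M_uM_d^\dagger-{\rm h.c.}\big)=-\frac\epsilon2\,(H_u^L+H_d^L)-\frac{1-\kappa^2}{2}\,K .
\end{equation}
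We take the trace of this equation, and then its trace with $Q$. The last term drops out both times. Since $M_uM_d^\dagger=U_L\,m_uV_Rm_dV_L^\dagger\,U_L^\dagger$, the results are \eqref{phase1} and \eqref{phase2}.

\section{Non-perturbative bounds}
\label{bounds}

\paragraph*{The range of $\epsilon$.}
Equation \eqref{H} implies
\begin{equation}
\frac{1+\kappa^2}{2}H_d^L+\frac{1-\kappa^2}{2}H_d^R=\kappa^2H_u^L+(1-\kappa^4)B^2 .
\end{equation}
The largest eigenvalue of the left side is at most $m_b^2$, and that of the right side is at least $\kappa^2m_t^2$. Thus $|\kappa|\le m_b/m_t$, which is \eqref{range}.

From here on we use \eqref{input}, in units of GeV, so that $|\kappa|<0.016875$. We write $H_q$ for $H_q^L$, and $u,c,t$ for the unit eigenvectors of $H_u$. For any $\delta_L$,
\begin{align}
(H_d)_{uu}&\le m_d^2+m_s^2s_{12}^2+m_b^2s_{13}^2<r_1^2,& r_1&=0.01621,\nonumber\\
(H_d)_{uu}+(H_d)_{cc}&\le m_d^2+m_s^2+m_b^2(s_{13}^2+s_{23}^2)<r^2,& r&=0.1306 .
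\end{align}

\paragraph*{Eigenvalues of $A$.}
Order them as $|A_1|\le|A_2|\le|A_3|$, with unit eigenvectors $n_1,n_2,n_3$. The adjoint of \eqref{AB} gives, for any vector $x$,
\[
(1-\kappa^2)\|Ax\|\le\|M_u^\dagger x\|+|\kappa|\,\|M_d^\dagger x\| .
\]
We apply the min-max principle, first with $x=u$ and then with $x$ in the span of $u$ and $c$:
\begin{equation}\label{Aup}
|A_1|\le\frac{m_u+|\kappa|r_1}{1-\kappa^2}<0.00151,\qquad
|A_2|\le\frac{m_c+|\kappa|r}{1-\kappa^2}<0.6224 .
\end{equation}
Moreover $|A_3|\le m_t$, because $A$ is the hermitian part of $\tilde M_u$.

\paragraph*{Entries of $B$.}
In the basis $n_k$ the diagonal of $K$ vanishes, so
\begin{equation}\label{diag}
(H_u)_{kk}=A_k^2+\kappa^2(B^2)_{kk},\qquad (H_d)_{kk}=(B^2)_{kk}+\kappa^2A_k^2\ge(B^2)_{kk}.
\end{equation}
Let $P$ be the projector on the span of $n_1$ and $n_2$. Define $\eta=\|Pt\|$ and $w^2=\tr PH_d$, and note that $w^2\le m_b^2+m_s^2$. The diagonal entries of $P$ in the basis $u,c,t$ lie in $[0,1]$ and add up to 2. Together with \eqref{diag} this gives
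\begin{equation}\label{KyFan}
m_u^2+m_c^2+\eta^2(m_t^2-m_c^2)\le\tr PH_u\le A_1^2+A_2^2+\kappa^2w^2 .
\end{equation}
By \eqref{Aup}, $\eta^2(m_t^2-m_c^2)<0.0053$, so $\eta<4.4\times10^{-4}$. Now $w$ is the Frobenius norm of $M_d^\dagger P$. Splitting $M_d^\dagger P=M_d^\dagger(1-tt^\dagger)P+M_d^\dagger tt^\dagger P$, we find
\begin{equation}
w\le r+m_b\,\eta<0.132 .
\end{equation}

Next let $w_1=\|M_d^\dagger n_1\|$ and write $n_1=x_uu+x_cc+x_tt$. By the Cauchy-Schwarz inequality,
\[
w_1\le r_1+r|x_c|+m_b|x_t|\le r_1+\rho\,\|M_u^\dagger n_1\|,\qquad
\rho=\sqrt{\frac{r^2}{m_c^2}+\frac{m_b^2}{m_t^2}}<0.212 .
\]
From \eqref{diag}, $\|M_u^\dagger n_1\|\le|A_1|+|\kappa|w_1$. Hence
\begin{equation}
w_1\le\frac{r_1+\rho|A_1|}{1-\rho|\kappa|}<0.0166 .
\end{equation}

\paragraph*{The amplitude.}
Equation \eqref{diag} gives $2|B_{12}B_{31}|\le w_1^2$ and $|B_{23}|\le w$. The bounds on the $A_k$ give $|\Pi(A)|\le\prod_{i<j}(|A_i|+|A_j|)<17740$. Using \eqref{JE} and \eqref{detK},
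\begin{equation}
|\cJ|\le|\Pi(A)|\,w_1^2\,w<0.646 .
\end{equation}

\paragraph*{The invariant $E$.}
For any matrix $M$, $e_2(M)$ is the trace of its second compound matrix. Its modulus is therefore at most $e_2$ of the singular values of $M$. Further,
\[
{\rm Re}\,e_2(\tilde M_u)=e_2(A)-\kappa^2e_2(B),\qquad {\rm Re}\,e_2(\tilde M_d)=e_2(B)-\kappa^2e_2(A).
\]
Inserting these in \eqref{JE}, we get two expressions for $E$:
\begin{equation}\label{twoE}
E=|\zeta|\,{\rm Re}\,[e_2(\tilde M_u)+e_2(\tilde M_d)]
=(1+\kappa^2)\big[(1+\kappa^2)\,e_2(A)+{\rm Re}\,e_2(\tilde M_d)\big].
\end{equation}
Here $e_2(m_u)<104.56$, $e_2(m_d)<0.159$ and $|\zeta|<1.0006$. The first expression gives $|E|<104.8$.

For the lower bound, \eqref{KyFan} gives $A_2^2\ge m_c^2-A_1^2-\kappa^2w^2$, so $|A_2|>0.6199$. Equation \eqref{diag} gives $A_3^2\ge m_t^2(1-\eta^2)-\kappa^2m_b^2$, so $|A_3|>168.29$. Thus
\[
|e_2(A)|\ge|A_2A_3|-|A_1|(|A_2|+|A_3|)>104.06 .
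\]
The second expression in \eqref{twoE} now gives $|E|>103.9$, and shows that $E$ has the sign of $A_2A_3$. This completes the proof of \eqref{EJ}.

\paragraph*{The remainder in \eqref{w3}.}
Divide \eqref{phase2} by $m_tm_b(m_t^2-m_b^2)$. The $td$ and $ts$ terms have coefficients below $0.01874$. By Cauchy-Schwarz and \eqref{table},
\[
|W_{td}|+|W_{ts}|\le|\zeta|\sqrt{(1-|(V_R)_{tb}|^2)(1-|(V_L)_{tb}|^2)}<1.763\times10^{-3},
\]
so these terms contribute less than $3.31\times10^{-5}$. In the $u$ and $c$ rows we use $|m_{u_i}^2-m_{d_j}^2|\le m_b^2$ and $\sum_j|W_{ij}|\le|\zeta|$. They contribute less than $1.1\times10^{-6}$. The light masses on the right side contribute less than $10^{-9}$. Altogether $|R|<3.5\times10^{-5}$.

\section{The obstruction to radicals}
\label{galois}

We use two standard facts~\cite{vdW}. The general polynomial of degree six has Galois group $S_6$. The Galois group of a separable specialization of a polynomial is a subgroup of the original Galois group. The use of eigenvectors to solve a quadratic matrix equation is also standard~\cite{GLR}.

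Regard the entries of $H_u\equiv H_u^L$ and $H_d\equiv H_d^L$, together with $\kappa$, as independent complex variables. The masses and the entries of $V_L$ follow from them by solving cubic and quadratic equations, and $\epsilon$ is rational in $\kappa$. It is therefore enough to exclude a formula in radicals for $\Delta_{ij}$ in these variables.

\paragraph*{Reduction to a limit.}
Rescale $H_d=\xi^2h$, $\kappa=\xi k$ and $B=\xi b$. Equation \eqref{H} becomes
\begin{equation}\label{scaled}
H_u=A^2+\xi^2k\,i[A,b]+\xi^4k^2b^2,\qquad h=b^2+k\,i[A,b]+k^2A^2 .
\end{equation}
At $k=0$ the linearized system is $(\delta A,\delta b)\mapsto(\{A,\delta A\},\{b,\delta b\})$. It is invertible, since the masses are nonzero and distinct. For each choice of signs and small $k$, the solution is thus holomorphic along the whole segment $0\le\xi\le1$. By \eqref{master} the same is true of $\Delta_{ij}$, because the powers of $\xi$ cancel.

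Let $F$ be the field of rational functions of $H_u$, $h$ and $k$. Let $\bar F$ be its algebraic closure, and $F^s\subset\bar F$ the subfield of elements expressible by radicals. Then $\Delta_{ij}$ is a power series in $\xi$ with coefficients in $\bar F$.

Consider the Puiseux series in $\xi$ with coefficients in $F^s$. They form a field which contains $F(\xi)$. By the binomial series, this field also contains all $n$-th roots of its elements. It therefore contains every series that is expressible by radicals over $F(\xi)$. If $\Delta_{ij}$ had such an expression, its value at $\xi=0$ would lie in $F^s$.

At $\xi=0$ we have $A^2=H_u$, so the entries of $A$ lie in $F^s$. If $h_j$ are the eigenvalues of $h$, \eqref{master} reduces to
\begin{equation}
\Delta_{ij}\big|_{\xi=0}=\frac{2k\,\det(i[A,b])}{\prod_{p\ne i}(A_i-A_p)\prod_{l\ne j}(h_j-h_l)} .
\end{equation}
It remains to show that $\det(i[A,b])$ does not lie in $F^s$.

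\paragraph*{The sextic.}
Put $Y=kA$ and $M=b+iY$. The second equation in \eqref{scaled} reads $M(M-2iY)=h$. If $\ell M=\lambda\ell$ for a row vector $\ell$, then $\ell\,(\lambda^2-2i\lambda Y-h)=0$. The three eigenvalues of $M$, which are distinct for small $k$, are therefore roots of
\begin{equation}
f(\lambda)=\det(\lambda^2-2i\lambda Y-h).
\end{equation}
The roots of $f$ are simple, as one sees at $k=0$. Each null vector $\ell$ is then unique up to scale and rational in its root. Hence $M$ is a rational function of $Y$, $h$ and an unordered triple $I$ of roots. We denote it by $M_I$.

The entries of $Y$ and $h$ are algebraically independent. We may specialize them so that
\begin{equation}
\lambda^2-2i\lambda Y-h=
\begin{pmatrix}\lambda^2&-1&0\\0&\lambda^2&-1\\p_0&p_1&\lambda^2+p_2\end{pmatrix},
\end{equation}
where $p_0,p_1,p_2$ are general polynomials of degree one in $\lambda$. The determinant is $\lambda^6+p_2\lambda^4+p_1\lambda^2+p_0$, which is the general sextic. Thus $f$ has Galois group $S_6$ over $\mathbb C(Y,h,k)$.

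This field lies between $F$ and $F^s$, so $F^s$ is obtained from it by solvable extensions. The Galois group of $f$ over $F^s$ is then a normal subgroup of $S_6$ with solvable quotient. It must contain the alternating group, which acts transitively on triples of roots.

\paragraph*{Conclusion.}
Let $M_I$ be the solution under study, and let $b_0$ be the value of $b$ at $k=0$. Let $M_{I'}$ be the solution with the same $A$ which starts from $-b_0$. By transitivity, some automorphism of $\bar F$ fixes $F^s$ and maps $M_I$ to $M_{I'}$. If $\det(i[A,b])=\det(i[A,M])$ belonged to $F^s$, it would be the same function on both solutions. But at $k=0$ its two values are
\[
\pm\det(i[A,b_0])=\pm2J_L\,\Pi(A)\,\Pi(b_0),
\]
and these differ for generic mixing. This contradiction proves the statement.

\end{document}
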